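\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ag}{\mathbb A_g}
\newcommand{\Ug}{\mathfrak A_g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\hh}{\hat h}
\newcommand{\hFS}{h_{\mathrm{FS}}}

\begin{document}
\title{Lehmer's problem and the relative Bogomolov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a subvariety of the universal abelian variety whose generic
point generates its fiber. We show that if $X$ has a Zariski dense set of
points of small N\'eron--Tate height and bounded modular height, then it
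has such a point of controlled degree which generates its own fiber.
The estimates are uniform in $X$. It follows that a uniform version of
the David--Hindry form of Lehmer's conjecture implies the relative
Bogomolov conjecture in every dimension, and gives a height lower bound
with the optimal exponent in the degree. The construction of points is
unconditional. The application to the relative Bogomolov conjecture is
conditional.
\end{abstract}

\section{Introduction}

Let $\cA\to S$ be an abelian scheme of relative dimension $g\ge1$ over an
irreducible quasi-projective variety defined over $\Qb$. A symmetric,
relatively ample line bundle defines a fiberwise N\'eron--Tate height
$\hh$ on $\cA(\Qb)$. A geometric point of $\cA$ is called
\emph{generating} if it lies in no proper algebraic subgroup of its
fiber. An irreducible subvariety is \emph{generating} if its geometric
generic point is. We say that $X$ has \emph{dense small points} if
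$\{x\in X(\Qb):\hh(x)\le\epsilon\}$ is Zariski dense in $X$ for all
$\epsilon>0$.

Dimitrov, Gao, and Habegger \cite{DGH} based their uniform bound for
rational points on an inequality $\hh\ge c_1h-c_2$, where $h$ is a height
on the base. The constant $c_2$ is the reason why
\cite[Theorem~1.2]{DGH} requires curves of large height. To remove it
they formulated the \emph{relative Bogomolov conjecture}
\cite[Conjecture~1.2]{DGH22}. We use the following form, which implies
theirs: a generating subvariety of dimension less than $g$ does not have
dense small points.

We do not prove this conjecture. We reduce it, in all dimensions, to a
lower bound for the height of a single point in terms of its degree.
That lower bound is itself open.

Put $K=\mathbb Q(\zeta_3)$. Let $\pi\colon\Ug\to\Ag$ be the universal
principally polarized abelian variety with symplectic level-$3$-structure
over $K$. We fix an immersion $\Ug\subseteq\PP^n\times\PP^m$ and heights
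$\hh$ on $\Ug$ and $h$ on $\Ag$, see \S\ref{sec:setup}. For an
irreducible closed subvariety $X$ of $\Ug$ over $\Qb$, let $\deg X$ be
the degree of its closure with respect to $\mathcal O(1,1)$, and let
$K_X$ be its field of definition over $K$. For $B\ge0$ set
\begin{align*}
\delta(X)&=[K_X:K]\deg X,\\
\mu_B(X)&=\inf\bigl\{\epsilon>0:\{x\in X(\Qb):\hh(x)\le\epsilon,\
h(\pi(x))\le B\}\text{ is dense in }X\bigr\},
\end{align*}
where $\inf\emptyset=\infty$. Our first result is unconditional.

\begin{theorem}\label{thm:points}
For $g\ge1$ and $B\ge0$ there is $c=c(g,B)\ge1$ such that the following
holds. Let $X\subseteq\Ug$ be generating of dimension $d\ge1$, and
suppose $\mu_B(X)<\epsilon\le1$. Then there is a generating point
$x\in X(\Qb)$ with
\[
h(\pi(x))\le c,\qquad \hh(x)\le c\epsilon,\qquad
[K(x):K]\le c\,\delta(X)
\left(\frac1\epsilon\log\frac{3\delta(X)}{\epsilon}\right)^{d}.
\]
\end{theorem}

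The point $x$ avoids all proper algebraic subgroups of its fiber,
including those that do not extend to the family. There is no hypothesis
on $\pi(X)$, on endomorphisms, or on the Betti map.

David and Hindry \cite{DH} conjectured that a generating point of degree
$D$ on a fixed abelian variety of dimension $g$ has height
$\gg D^{-1/g}$. We need the implied constant to be uniform among abelian
varieties of bounded height.

\begin{definition}
Let $\kappa>0$. We say that $\mathrm L(g,\kappa)$ holds if for every
$B\ge0$ there is $c>0$ such that
\[
\hh(x)\ge c\,[K(x):K]^{-\kappa}
\]
for all generating $x\in\Ug(\Qb)$ with $h(\pi(x))\le B$.
\end{definition}

The uniform version of the David--Hindry conjecture is
$\mathrm L(g,1/g)$.

\begin{theorem}\label{thm:effective}
Suppose $\mathrm L(g,\kappa)$ holds, and let $B\ge0$. There is
$c=c(g,\kappa,B)>0$ such that every generating $X\subseteq\Ug$ of
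dimension $d<1/\kappa$ satisfies
\[
\mu_B(X)\ge c\left(\delta(X)\bigl(\log(3\delta(X))\bigr)^d\right)
^{-\kappa/(1-\kappa d)}.
\]
\end{theorem}

The case $d=0$ of the conclusion is the hypothesis, so the two are
equivalent. For $\kappa=1/g$ the exponent is $-1/(g-d)$. This value is
optimal, see Remark~\ref{rmk:sharp}.

For the relative Bogomolov conjecture the bound on the modular height can
be dropped, and a weaker exponent than $1/g$ suffices.

\begin{theorem}\label{thm:rbc}
Let $1\le d<g$. Suppose that for each $g'\in\{2,\ldots,g\}$ there is a
positive $\kappa<1/\min\{d,g'-1\}$ for which $\mathrm L(g',\kappa)$
holds. Then no generating subvariety of dimension $d$ in an abelian
scheme of relative dimension $g$ over $\Qb$ has dense small points.

In particular, if $\mathrm L(g,1/g)$ holds for all $g\ge2$, then so does
the relative Bogomolov conjecture.
\end{theorem}

For curves any exponent $\kappa<1$ is enough. This case contains
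S.~Zhang's conjecture \cite[\S4]{ZhICM} on small specializations of a
section of a simple abelian scheme.

We turn to earlier work. When the base is a point, the relative Bogomolov
conjecture follows from the theorem of Ullmo \cite{Ul} and Zhang
\cite{Zh98}; for isotrivial families see \cite[\S4]{DGH22}.
DeMarco--Mavraki \cite{DM} proved it for sections of products of elliptic
surfaces, and K\"uhne \cite{Ku} for subvarieties of fibered products of
elliptic families. Its analog for torsion points is a theorem of
Gao--Habegger \cite{GH}. Barroero--Capuano--Ge--Tropeano \cite{BCGT}
treat intersections with flat subgroup schemes outside a degeneracy
locus. As for the hypothesis, $\mathrm L(g,\kappa)$ holds for $\kappa$
large in terms of $g$ by Gaudron--R\'emond \cite{GR25}. To our knowledge
it is not known for any $\kappa<1$.

The closest precursors of Theorems~\ref{thm:points}
and~\ref{thm:effective} are due to Amoroso--David \cite{AD} for tori and
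to Ratazzi \cite{Ra} for a fixed abelian variety. They passed from
Lehmer-type bounds for points to bounds for subvarieties, and the overall
strategy here is theirs. What is new is that the abelian variety may vary
along $X$. We must then control, uniformly in $X$, subgroups that exist
only in special fibers.

\subsection{Outline of the proof}
Take $N^2$ slightly larger than $1/\epsilon$. The graph of $[N]$ over $X$
has a dense set of points of moderate Weil height. By Zhang's inequality
it has moderate normalized height. Its degree is $O(N^{2d}\deg X)$. A
linear section of the graph then gives a point $x$ of degree
$O(N^{2d}\delta(X))$ for which $[N]x$ has moderate height. So $\hh(x)$ is
roughly $N^{-2}$.

To make $x$ generating we show in \S\ref{sec:nongen} that the
non-generating points of degree and height at most $Q$ lie on a
hypersurface of degree polynomial in $Q$. Statements of this kind go back
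to Masser's specialization theorems \cite{Ma89,Ma96}. Our hypersurface is
a determinant in the multiples of a point. Its degree is independent of
$X$, and it detects all subgroups at once. Avoiding it costs only
$O(\log Q)$ in height.

\subsection{General notation}
We write $h$ for the absolute logarithmic Weil height on any projective
space and $[N]$ for multiplication by $N$. Density refers to the Zariski
topology. The letter $c$ denotes a positive constant that may change from
line to line. In \S\S\ref{sec:setup}--\ref{sec:nongen} it depends only on
$g$ and the fixed immersion, as do the constants in $O(1)$.

\section{Setup for the universal family}\label{sec:setup}

\subsection{Height functions}
Fix an immersion $\Ag\subseteq\PP^m$ over $K$. Pull the Poincar\'e bundle
back along the graph of the principal polarization, and let $\cL$ be the
fourth power of the result. It is symmetric and relatively very ample.
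A twist of $\pi_*\cL$ by a power of $\mathcal O(1)$ is generated by
finitely many global sections. They define a closed immersion
$\Ug\to\PP^n\times\Ag$ over $K$.

For every point $s$ of the scheme $\Ag$, the coordinates of $\PP^n$ span
the space $H^0(\mathfrak A_{g,s},\cL_s)$. By projective normality
\cite[Theorem~9]{Mu}, every section of $\cL_s^{\otimes T}$ with $T\ge1$
is given by a form of degree $T$.

Write $x'\in\PP^n$ for the first coordinate of $x\in\Ug$, and let $\hh$
be the N\'eron--Tate height of $\cL$. The Silverman--Tate Theorem
\cite[Theorem~A.1]{DGH} gives
\begin{equation}\label{eq:ST}
|\hh(x)-h(x')|\le c\bigl(1+h(\pi(x))\bigr)
\quad\text{for all }x\in\Ug(\Qb).
\end{equation}
The stable Faltings height satisfies
\begin{equation}\label{eq:Fal}
h_F(\mathfrak A_{g,s})\le c(1+h(s))\quad\text{for all }s\in\Ag(\Qb),
\end{equation}
see \cite[\S3]{Fa}.

\subsection{Forms representing the group law}

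\begin{lemma}\label{lem:strata}
There is a partition of $\Ag$ into finitely many locally closed subsets
such that above each of them there exist the following.
\begin{enumerate}
\item[(i)] Forms on $\PP^m$ without common zero that represent the zero
section.
\item[(ii)] Bihomogeneous forms $f_0,\ldots,f_n$, of degree $4$ in $x'$
and without common zero, that represent $([2]x)'$.
\item[(iii)] Trihomogeneous forms $p_{ij}$, of degree $2$ in each of $x'$
and $y'$ and without common zero, such that the matrix $(p_{ij}(x,y))$ is
proportional to $\bigl((x+y)'_i\,(x-y)'_j\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the generic point of an irreducible closed subset of $\Ag$.
We have $[2]^*\cL_s\cong\cL_s^{\otimes4}$. The map
$(x,y)\mapsto(x+y,x-y)$ pulls $\cL_s\boxtimes\cL_s$ back to its square.
So projective normality provides the forms above $s$. After clearing
denominators they have the stated properties above a dense open part of
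the closed subset, because $\pi$ is smooth and proper. We conclude by
noetherian induction.
\end{proof}

We fix these strata and forms. Let $a$ bound the degrees of the forms in
the coordinates of $\PP^m$. For an irreducible closed $X\subseteq\Ug$,
let $S_X$ be the stratum containing the generic point of $\pi(X)$. Then
$X^\circ=X\cap\pi^{-1}(S_X)$ is open and dense in $X$.

\begin{lemma}\label{lem:multiples}
Let $X$ be as above.
\begin{enumerate}
\item[(i)] If $N$ is a power of $2$, then $x\mapsto([N]x)'$ is given on
$X^\circ$ by forms without common zero, of bidegree at most $(N^2,aN^2)$.
\item[(ii)] For each $j\ge0$ there is a tuple $F_j$ of $n+1$ forms of a
common bidegree, of total degree at most $c(j+1)^3$, with two properties.
It does not vanish identically on $X$. At each geometric point $x$ of
$X^\circ$ it either vanishes or represents $([j]x)'$.
\end{enumerate}
\end{lemma}
\begin{proof}
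For (i) we iterate the $f_i$ as in \cite[\S4.2]{DGH}. One step turns the
bidegree $(u,v)$ into at most $(4u,4v+a)$.

For (ii), let $F_0$ represent the zero section and put $F_1=x'$. For
$j\ge1$ put $F_{2j}=(f_i(F_j))_i$ and $F_{2j+1}=(p_{ik}(F_{2j},x'))_i$.
Here $k$ is chosen so that the last tuple is non-zero at the generic
point of $X$. The total degrees $e_j$ satisfy
$\max\{e_{2j},e_{2j+1}\}\le8e_j+3a+2$, and the bound follows.
\end{proof}

\section{Points that do not generate their fiber}\label{sec:nongen}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:hypersurface}
Let $X\subseteq\Ug$ be generating and let $Q\ge2$. There is a
bihomogeneous form $G$ on $\PP^n\times\PP^m$, of total degree at most
$Q^c$, that does not vanish identically on $X$ and that vanishes at every
non-generating $x\in X^\circ(\Qb)$ with
\begin{equation}\label{eq:Q}
\max\{[K(x):K],\,h(\pi(x)),\,\hh(x)\}\le Q.
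\end{equation}
\end{proposition}

\subsection{A small relation}
Let $A$ be a principally polarized abelian variety of dimension $g$ over
a number field $F$, with all endomorphisms defined over $F$. Put
$\|\varphi\|^2=\mathrm{Tr}(\varphi^\dagger\varphi)$, where $\dagger$ is
the Rosati involution and the trace is taken on $H_1$. We use the
following known estimates. Each of the three quantities below is at most
$\max\{2,[F:\mathbb Q],h_F(A)\}^{c}$, where $c$ depends only on $g$.
\begin{enumerate}
\item[(a)] The covolume of $\mathrm{End}(A)$ for $\|\cdot\|$. This is due
to Masser--W\"ustholz \cite{MW}; see \cite{GR23} for a bound that is
explicit in the degree.
\item[(b)] The order of $A(F)_{\mathrm{tors}}$, see \cite{GR25}.
\item[(c)] The inverse of the N\'eron--Tate height of any non-torsion
point of $A(F)$, see \cite{GR25}.
\end{enumerate}

The next proof uses Masser's method for small relations \cite{Ma88},
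which is also applied in \cite{BCGT}.

\begin{lemma}\label{lem:section}
For $Q\ge2$ there is a positive integer $T\le Q^c$ with the following
property. If $x\in\Ug(\Qb)$ is non-generating and satisfies \eqref{eq:Q},
then some non-zero section of $\cL_{\pi(x)}^{\otimes T}$ vanishes at all
multiples of $x$.
\end{lemma}
\begin{proof}
Let $A$ be the fiber through $x$, let $L=\cL|_A$, and put $F=K(x)$.
The $3$-torsion of $A$ is rational over $F$, so all endomorphisms of $A$
are defined over $F$ by \cite{Si}. By \eqref{eq:Fal}, the quantities (a),
(b), and (c) are at most $Q^{O(1)}$.

Let $r\le4g^2$ be the rank of $\mathrm{End}(A)$. A non-zero endomorphism
has norm at least $1$. So Minkowski's Second Theorem and (a) give
linearly independent endomorphisms $\varphi_1,\ldots,\varphi_r$ of norm
at most $U=Q^{O(1)}$. The eigenvalues of $\varphi^\dagger\varphi$ lie in
$[0,\|\varphi\|^2]$. Hence $L^{\otimes T}\otimes\varphi^*L^{-1}$ is ample
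for $T>\|\varphi\|^2$, and $\hh(\varphi x)\le\|\varphi\|^2\hh(x)$.

Since $x$ lies in a proper algebraic subgroup, Poincar\'e's Reducibility
Theorem gives a non-zero endomorphism that kills $x$. So the $\varphi_ix$
span a subspace of dimension at most $r-1$ in the Euclidean space
$A(F)\otimes\mathbb R$. By (c), distinct elements of the image of $A(F)$
have distance at least $\eta$, where $\eta^{-1}\le Q^{O(1)}$.

Consider the $(M+1)^r$ sums $\sum m_i\varphi_ix$ with integers
$0\le m_i\le M$. Their images lie in a ball of radius $rMU\sqrt Q$.
Comparing volumes shows that the number of distinct images is at most
\[
(1+2rMU\sqrt Q/\eta)^{r-1}\le(M+1)^{r-1}(1+2rU\sqrt Q/\eta)^{r-1}.
\]
Take $M=\lceil(1+2rU\sqrt Q/\eta)^{r-1}\rceil$. Then two of the images
coincide. We subtract the corresponding endomorphisms and multiply by
$\#A(F)_{\mathrm{tors}}$. By (b) we obtain $\varphi\ne0$ with
$\varphi x=0$ and $\|\varphi\|\le Q^{O(1)}$.

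Fix $T\le Q^{O(1)}$, independent of $x$, that exceeds the resulting bound
for $\|\varphi\|^2$. As $\dim\varphi(A)\ge1$, some section $\sigma$ of
$L$ vanishes at $0$ but not on all of $\varphi(A)$. The ample line bundle
$L^{\otimes T}\otimes\varphi^*L^{-1}$ has a non-zero section $\tau$.
The product $\tau\cdot\varphi^*\sigma$ is non-zero and vanishes on
$\ker\varphi$, which contains all multiples of $x$.
\end{proof}

\subsection{A determinant}

\begin{lemma}\label{lem:zero}
Let $\xi\in\Ug(\mathbb C)$ be generating and let $T\ge1$. No non-zero
section of $\cL_{\pi(\xi)}^{\otimes T}$ vanishes at $[j]\xi$ for all
integers $0\le j\le cT^g$.
\end{lemma}
\begin{proof}
Let $A$ be the fiber through $\xi$ and put
$\Sigma=\{0,\xi,\ldots,[k]\xi\}$. Suppose a form of degree $T$ vanishes
on the $g$-fold sum of $\Sigma$ but not on $A$. Philippon's zero estimate
\cite[Th\'eor\`eme~2.1]{Ph} yields an abelian subvariety $A'\ne A$ with
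$\#((\Sigma+A')/A')\le cT^g$. The constant is uniform because $\deg A$ is
fixed and translations are given by quadratic forms. Since $\xi$ is
generating, it has infinite order modulo $A'$. Thus $k+1\le cT^g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hypersurface}]
Take $T$ from Lemma~\ref{lem:section}, and put $J=\lfloor cT^g\rfloor$
with $c$ from Lemma~\ref{lem:zero}. The number
$\rho=\dim H^0(\mathfrak A_{g,s},\cL_s^{\otimes T})$ is independent of
$s$ and is $O(T^g)$.

Form the matrix whose $j$-th row, for $0\le j\le J$, lists all monomials
of degree $T$ in the tuple $F_j$ of Lemma~\ref{lem:multiples}(ii).
At a geometric point $x$ of $X^\circ$, each row defines a linear form on
$H^0(\mathfrak A_{g,\pi(x)},\cL_{\pi(x)}^{\otimes T})$. This linear form
is evaluation at $[j]x$, up to a scalar that may be zero.

Embed the function field of $X$ into $\mathbb C$ over $\Qb$. The generic
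point of $X$ becomes a generating complex point, and there none of the
scalars vanishes. By Lemma~\ref{lem:zero} the matrix has rank $\rho$ at
this point. Let $G$ be a $\rho\times\rho$ minor that is non-zero there.
It is bihomogeneous, of total degree $O(\rho T(J+1)^3)\le Q^{O(1)}$.

At a non-generating point of $X^\circ$ that satisfies \eqref{eq:Q}, all
rows annihilate the section from Lemma~\ref{lem:section}. So the rank is
less than $\rho$, and $G$ vanishes.
\end{proof}

\section{Linear sections of small height}\label{sec:linear}

Let $\hFS$ be the height of cycles in $\PP^R$ given by arithmetic
self-intersection of $\mathcal O(1)$ with the Fubini--Study metric,
normalized to be independent of the number field. For a point $y$ we have
\[
h(y)\le\hFS(y)\le h(y)+\tfrac12\log(R+1).
\]

We need two standard facts. The first is Zhang's inequality
\cite[Theorem~5.2]{Zh95}. If $Y$ is irreducible of dimension $d$ and its
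points with $\hFS\le e$ are dense, then
\begin{equation}\label{eq:Zhang}
\hFS(Y)\le(d+1)\,e\deg Y.
\end{equation}
The second follows from \cite[Proposition~3.2.1]{BGS}. If a linear form
$\ell$ with integer coefficients vanishes on no component of an effective
cycle $Z$ of pure positive dimension, then
\begin{equation}\label{eq:Bezout}
\hFS(Z\cdot\operatorname{div}\ell)\le\hFS(Z)+\deg Z\cdot\log\|\ell\|_2.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $Y\subseteq\PP^R$ be a geometrically irreducible closed subvariety of
dimension $d\ge1$ over a number field $F$. Suppose its points with
$h\le e$ are dense. Let $W\not\supseteq Y$ be a hypersurface over $\Qb$
of degree $\Delta$. Then there is $y\in(Y\setminus W)(\Qb)$ with
$[F(y):F]\le\deg Y$ and
\[
h(y)\le(d+1)\bigl(e+\log(2(R+1)\Delta\deg Y)\bigr).
\]
\end{lemma}
\begin{proof}
Put $M=2\Delta\deg Y$. We choose linear forms $\ell_1,\ldots,\ell_d$ in
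turn. We require that $\ell_i$ vanish on no irreducible component of
either of
\[
Y\cap\{\ell_1=\cdots=\ell_{i-1}=0\},\qquad
Y\cap W\cap\{\ell_1=\cdots=\ell_{i-1}=0\}.
\]
By B\'ezout's Theorem there are at most $M$ such components. Pick a point
on each. The product of the values of $\ell_i$ at these points is a
non-zero polynomial of degree at most $M$ in the coefficients of
$\ell_i$. So we may take the coefficients in $\{0,\ldots,M\}$.

The cycle $Z=Y\cdot\operatorname{div}\ell_1\cdots
\operatorname{div}\ell_d$ is effective of dimension $0$ and degree
$\deg Y$. It is defined over $F$, so each of its points has degree at
most $\deg Y$ over $F$. It is disjoint from $W$ because
$\dim(Y\cap W)=d-1$. By \eqref{eq:Zhang} and \eqref{eq:Bezout},
\[
\frac{\hFS(Z)}{\deg Y}\le(d+1)\bigl(e+\tfrac12\log(R+1)\bigr)
+d\log\bigl(M\sqrt{R+1}\bigr).
\]
A point of $Z$ with minimal $\hFS$ has the required properties.
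\end{proof}

\section{Proof of Theorem~\ref{thm:points}}\label{sec:proofpoints}

From here on, constants may also depend on $B$. They do not depend on $X$
or $\epsilon$; note that $d\le\dim\Ug$. Write $\delta=\delta(X)$ and put
\[
\Lambda=\lceil\log(3\delta/\epsilon)\rceil\ge2.
\]
Let $N$ be the power of $2$ with
\begin{equation}\label{eq:N}
\Lambda/\epsilon\le N^2<4\Lambda/\epsilon.
\end{equation}
Then $\Lambda\le N^2$ and $\log N\le c\Lambda$.

\subsection{The graph}
Compose $x\mapsto(x',([N]x)',\pi(x))$ with the Segre--Veronese embedding
of $\PP^n\times\PP^n\times\PP^m$ by the monomials of multidegree
$(1,1,\Lambda)$. We get an immersion $\psi\colon\Ug\to\PP^R$ over $K$,
with $R+1\le(n+1)^2(\Lambda+1)^m$ and
\begin{equation}\label{eq:hpsi}
h(\psi(x))=h(x')+h(([N]x)')+\Lambda h(\pi(x)).
\end{equation}
Let $Y$ be the closure of $\psi(X)$. It is geometrically irreducible of
dimension $d$ and is defined over $K_X$.

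The points of $X$ with $\hh(x)\le\epsilon$ and $h(\pi(x))\le B$ are
dense. For such a point, \eqref{eq:ST}, \eqref{eq:N}, and \eqref{eq:hpsi}
give
\begin{equation}\label{eq:essmin}
h(\psi(x))\le(1+N^2)\epsilon+c+\Lambda B\le c\Lambda.
\end{equation}

By Lemma~\ref{lem:multiples}(i) and $\Lambda\le N^2$, the map $\psi$ is
given on $X^\circ$ by forms of bidegree at most $(cN^2,cN^2)$ without
common zero. A general linear space of codimension $d$ meets $Y$ in
$\deg Y$ distinct points, all in $\psi(X^\circ)$. Their preimages are
isolated solutions on $X$ of $d$ equations of that bidegree. B\'ezout's
Theorem yields
\begin{equation}\label{eq:degY}
\deg Y\le cN^{2d}\deg X.
\end{equation}

\subsection{The locus to be avoided}
Put $Q=C\delta N^{2d}$, where $C\ge2$ will be fixed below. Until then no
constant $c$ depends on $C$. Let $G$ be given by
Proposition~\ref{prop:hypersurface}.

Let $\overline{S_X}$ be the closure of $S_X$ in $\PP^m$. There are only
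finitely many strata. So there is a form $G_0$ of degree $O(1)$ on
$\PP^m$ that vanishes on $\overline{S_X}\setminus S_X$ but not on
$\pi(X)$. The graph of $[N]|_X$ is closed in
$\PP^n\times\PP^n\times\Ag$. Therefore every point of $Y$ at which $G_0$
is non-zero lies in $\psi(X^\circ)$.

Multiply $GG_0$ by a monomial that does not vanish identically on $Y$, so
that the product has multidegree $(\Delta,\Delta,\Lambda\Delta)$ with
$1\le\Delta\le Q^c$. The product is the pull-back of a form of degree
$\Delta$ on $\PP^R$. This form defines a hypersurface
$W\not\supseteq Y$.

\subsection{Conclusion}
We apply Lemma~\ref{lem:linear} to $Y$ and $W$ over $K_X$, using
\eqref{eq:essmin} and \eqref{eq:degY}. We obtain $y=\psi(x)$ with
$x\in X^\circ(\Qb)$, with $G(x)\ne0$, and with
\begin{equation}\label{eq:hy}
h(y)\le c(\Lambda+\log Q).
\end{equation}
As $\psi$ is an immersion over $K$, we have $K(x)=K(y)$. Hence
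\begin{equation}\label{eq:degx}
[K(x):K]\le[K_X:K]\deg Y\le c\delta N^{2d}.
\end{equation}
The three terms on the right of \eqref{eq:hpsi} are non-negative. So
\eqref{eq:hy}, together with \eqref{eq:ST} applied to $[N]x$, gives
\begin{equation}\label{eq:hx}
\Lambda h(\pi(x))\le c(\Lambda+\log Q),\qquad
N^2\hh(x)\le c(\Lambda+\log Q).
\end{equation}

Since $d\ge1$, we have $\Lambda\le N^2\le Q/C$. Thus the left-hand side
of \eqref{eq:Q} is at most $c(Q/C+\log Q)$. As $Q\ge C$, this is at most
$Q$ once $C$ is large in terms of $g$ and $B$. We fix such a $C$. Then
$x$ satisfies \eqref{eq:Q} and $G(x)\ne0$, so $x$ is generating by
Proposition~\ref{prop:hypersurface}.

Now $\log Q\le c\Lambda$. From \eqref{eq:hx} and \eqref{eq:N} we get
$h(\pi(x))\le c$ and $\hh(x)\le c\epsilon$. From \eqref{eq:degx} we get
$[K(x):K]\le c\delta(\Lambda/\epsilon)^d$. \qed

\section{Proofs of Theorems~\ref{thm:effective} and~\ref{thm:rbc}}

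\begin{proof}[Proof of Theorem~\ref{thm:effective}]
For $d=0$ the assertion is $\mathrm L(g,\kappa)$. So let $d\ge1$. We may
assume $\mu_B(X)<1$. Take $\epsilon\in(\mu_B(X),1]$, and put
$\delta=\delta(X)$ and $\lambda=\log(3\delta/\epsilon)$.

The point given by Theorem~\ref{thm:points} is generating, and its
modular height is bounded in terms of $g$ and $B$. Applying
$\mathrm L(g,\kappa)$ to it yields
\begin{equation}\label{eq:eps}
\epsilon^{-(1-\kappa d)}\le c(\delta\lambda^d)^\kappa.
\end{equation}
Here $1-\kappa d>0$, and only finitely many $d$ occur. Taking logarithms
gives $\lambda\le c\log(3\delta)+c\log\lambda$, and therefore
$\lambda\le c\log(3\delta)$. We insert this in \eqref{eq:eps} and let
$\epsilon$ decrease to $\mu_B(X)$.
\end{proof}

\begin{remark}\label{rmk:sharp}\normalfont
The exponent $-1/(g-d)$ is attained within a single fiber. Fix
$s\in\Ag(\Qb)$, put $B=h(s)$, and let $X_1\subseteq\mathfrak A_{g,s}$ be
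generating of dimension $d<g$. The preimage $[N]^{-1}X_1$ is defined over
$K_{X_1}$ and has degree $N^{2(g-d)}\deg X_1$. Each irreducible component
$X_N$ is generating. It satisfies $\delta(X_N)\ll N^{2(g-d)}$ and
$\mu_B(X_N)=\mu_B(X_1)/N^2$.
\end{remark}

To remove the bound on the modular height we use two theorems on
non-degeneracy, in the sense of \cite[Definition~1.5]{DGH}. Let
$X\subseteq\Ug$ be generating. Let $S$ be the regular locus of $\pi(X)$,
put $\cA=\Ug|_S$, and consider $X\cap\cA$ as a subvariety of $\cA$.
\begin{enumerate}
\item[(A)] If it is non-degenerate, then there are $c_1>0$ and $c_2\ge0$
with $\hh(x)\ge c_1h(\pi(x))-c_2$ on a dense open subset of $X$. This is
the height inequality \cite[Theorems~1.6 and~B.1]{DGH}.
\item[(B)] If it is degenerate, then after a finite covering of $S$ there
is an abelian subscheme $\cB\subseteq\cA$, of relative dimension $b$ say,
such that the image of $X$ under the modular map of $\cA/\cB$ has
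dimension less than $\dim X-b$. This is Gao's criterion
\cite[Theorem~1.1]{Ga} with $l=\dim X$. The modular map takes values in a
universal abelian variety of some polarization type.
\end{enumerate}

\begin{lemma}\label{lem:universal}
Suppose an abelian scheme of relative dimension $g$ over $\Qb$ contains a
generating subvariety $X$ with dense small points. Then $\Ug$ contains
one of dimension at most $\dim X$.
\end{lemma}
\begin{proof}
We may assume that $X$ dominates the base. After a dominant quasi-finite
base change, the abelian scheme admits an isogeny to a principally
polarized one with level-$3$-structure. Take a component of the preimage
of $X$ that dominates $X$. Map it by the isogeny and then to $\Ug$, and
take the closure. These operations preserve being generating and do not
increase the dimension.

For any two relatively ample symmetric line bundles, some power of the
first tensored with the inverse of the second is ample on the generic
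fiber. It is then ample above a dense open subset of the base. There the
two N\'eron--Tate heights are bounded by constant multiples of each
other. So small points remain dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rbc}]
Suppose the conclusion fails. By Lemma~\ref{lem:universal} there are
$g'\le g$ and a generating $X\subseteq\mathfrak A_{g'}$ with dense small
points such that
\[
\dim X\le\min\{d,g'-1\}.
\]
Choose such a pair with $g'$ minimal. A generating algebraic point has
positive height. So $\dim X\ge1$ and $g'\ge2$.

We claim that $X$ is non-degenerate. Otherwise take $\cB$ and $b$ as in
(B). The modular map of $\cA$ itself is quasi-finite, so $b\ge1$. Also
$b<\dim X<g'$. The closure of the image of $X$ under the modular map of
$\cA/\cB$ is generating. It has dense small points, by the comparison of
heights used in the proof of Lemma~\ref{lem:universal}. Its dimension is
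less than $\dim X-b$, hence less than both $d$ and $g'-b$.
Lemma~\ref{lem:universal} now contradicts the minimality of $g'$.

So (A) applies. On a dense open subset of $X$, the condition
$\hh(x)\le1$ forces $h(\pi(x))\le B$, where $B=(1+c_2)/c_1$. Hence
$\mu_B(X)=0$. By hypothesis, $\mathrm L(g',\kappa)$ holds for some
$\kappa<1/\dim X$. Theorem~\ref{thm:effective} gives $\mu_B(X)>0$, a
contradiction.

The last assertion follows since $1/g'<1/(g'-1)$, the case of points
being trivial.
\end{proof}

\end{document}
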